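\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\sm}{\setminus}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\Scan}{\texttt{Scan}}

\title{Finding Most Shattering Minimum Vertex Cuts\\ of Any Size in Max-Flow Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that $O(\log^3 n)$ maximum flow computations suffice to list all minimum vertex cuts that leave at least three components (\emph{shredders}) and to count the components left by each one. The reduction is randomized and works for \emph{every} value of the vertex connectivity $k$. Shredders and a most shattering minimum vertex cut can therefore be found in $O(m)+kn^{1+o(1)}\le m^{1+o(1)}$ time. With the recently announced near-linear maximum flow algorithm, the time becomes $O(m)+\tO(kn)=\tO(m)$. The previous bound, due to Hua, Li, Park, and Saranurak (ICALP'24), is $O(m+k^5n\log^4 n)$, which is near-linear only for polylogarithmic $k$. We also give a deterministic algorithm that runs in $O(m)+k^3n^{1+o(1)}$ time.

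Both algorithms rest on the fact that a component of a shredder belongs to every maximal chain of minimum cuts in a suitable flow network. Neither algorithm uses a connectivity oracle.
\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be a simple, connected, undirected graph with $n$ vertices and $m$ edges that is not complete. For $S\subseteq V$, let $b(S)$ be the number of components of $G\sm S$. The \emph{vertex connectivity} $k$ of $G$ is the least size of a set with $b(S)\ge2$, and such sets of size $k$ are the \emph{minimum vertex cuts}. A minimum vertex cut with $b(S)\ge3$ is a \emph{$k$-shredder}. We study two problems:
\begin{enumerate}
\item Find a \emph{most shattering} minimum vertex cut, that is, one maximizing $b(S)$.
\item List all $k$-shredders.
\end{enumerate}
There are at most $n$ shredders \cite{Jor99,LN07}, and $kn\le 2m$ because every degree is at least $k$. So the output has size $O(m)$, and one can hope for a near-linear algorithm whatever $k$ is.

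\paragraph{History.}
The first problem comes from Jord\'an's work on vertex connectivity augmentation \cite{Jor95}. Cheriyan and Thurimella \cite{CT99} solved both problems deterministically with $O(k^2+n)$ flow computations, in $O(k^2n^2+k^3n^{3/2})$ time. Hua, Li, Park, and Saranurak \cite{HLPS24} removed the quadratic dependence on $n$. Their randomized algorithm combines local flows \cite{FNSYY20} with a connectivity oracle under vertex failures, and takes $O(m+k^5n\log^4n)$ time. As they remark, the oracle of \cite{LS22} improves the dependence on $k$ in one step, and further oracles have appeared since \cite{JPP25}. However, the bound for the local flows alone is $\tO(k^3n)$, so a change of oracle cannot remove the restriction to small $k$.

Finding just one minimum vertex cut is better understood. It reduces to polylogarithmically many maximum flows for every $k$ \cite{LNPSY21,BJMY25}. Maximum flow takes almost-linear time \cite{CKL22,BCK23}, and a recent preprint announces near-linear time \cite{MF26}. Can all shredders be listed equally fast?

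\paragraph{Our Contribution.}
We show that they can. A \emph{flow call} is a maximum flow computation in a directed network with $O(kn)$ arcs and integer capacities at most $n+1$.

\begin{theorem}\label{thm:rand}
There is a randomized algorithm that, given $G$ and its vertex connectivity $k$, lists all $k$-shredders $S$ together with the numbers $b(S)$, with probability at least $1-n^{-100}$. It makes $O(\log^3n)$ flow calls and takes $O(m+kn\log^4n)$ additional time. It never lists a set that is not a $k$-shredder.
\end{theorem}

Without randomization, we replace the term $n$ in the number of flows of \cite{CT99} by $k\log^3n$.

\begin{theorem}\label{thm:det}
There is a deterministic algorithm for the same task that makes $O(k^2+k\log^3n)$ flow calls and takes $O(m)+\tO(k^3n)$ additional time.
\end{theorem}

These reductions give the following running times, for which $k$ need not be known.

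\begin{theorem}\label{thm:time}
Given $G$, one can list all $k$-shredders and find a most shattering minimum vertex cut
\begin{enumerate}
\item in $O(m)+kn^{1+o(1)}$ time with high probability;
\item in $O(m)+\tO(kn)$ time with high probability, given a near-linear time maximum flow algorithm such as the one announced in \cite{MF26};
\item in $O(m)+k^3n^{1+o(1)}$ time deterministically.
\end{enumerate}
\end{theorem}

The first bound is optimal up to a subpolynomial factor, and the second up to a polylogarithmic factor.\footnote{The output alone can have size $\Omega(kn)$. Take a clique on $h>k$ vertices and $h$ distinct $k$-subsets of it. For each subset, add two new vertices adjacent to exactly that subset. Then $n=3h$ and each subset is a $k$-shredder.} Only the second item depends on \cite{MF26}.

\paragraph{Technical Highlights.}
The algorithms of \cite{CT99,HLPS24} generate candidate cuts and then verify them. We search for the \emph{components} instead, and recognize a shredder when different components have the same neighborhood. Shredders are known to cross other minimum cuts only in degenerate ways \cite{CT99,Jor99,LN07,PY21}. We use a form of this fact (Lemma~\ref{lem:nested}) that lets us read their components off a topological order of the Picard--Queyranne graph \cite{PQ80}.

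To keep the flow networks small, we adapt the case distinction by low-degree vertices and the kernels of Li et al.\ \cite{LNPSY21}. Their minimal isolating cuts may stop strictly inside the component we want. We therefore prove a vertex-cut version of the \emph{maximal} isolating cuts of He, Huang, and Saranurak \cite{HHS24}.

\paragraph{Organization.}
Section~\ref{sec:overview} outlines the approach and Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:scan} shows how to extract a component from a set that contains it, and Section~\ref{sec:capture} constructs such sets. Theorems~\ref{thm:rand}, \ref{thm:det}, and~\ref{thm:time} are proved in Sections~\ref{sec:list}, \ref{sec:det}, and~\ref{sec:shatter}. Section~\ref{sec:open} states what remains open.

\section{Technical Overview}\label{sec:overview}

\subsection{The Bottleneck}
There may be $\Omega(n)$ shredders, so we can spend only about $k$ time on each on average. This is barely enough to write one down. It rules out an oracle query costing $k^2$ per candidate. It also rules out building $k$ paths one at a time around each sampled vertex.

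\subsection{Searching for Components}
Call a component of $G\sm S$, for a $k$-shredder $S$, a \emph{shred}. Suppose we have a list of connected sets with exactly $k$ neighbors, and that it includes all but at most one shred of every shredder. Sorting the list by neighborhood then reveals every shredder and its number of components. Sets in the list that are not shreds do no harm, so no separate verification is needed.

Suppose next that we know a vertex $x$ of a shred $C$ and a set $F\supseteq C$ that omits more than $k$ vertices of $G$. We call $(x,F)$ a \emph{window}. The sets $X$ with $x\in X\subseteq F$ that have exactly $k$ neighbors form a lattice, possibly of exponential size. We show that $C$ is comparable with all of its members. Hence $C$ lies on every maximal chain, and one flow computation produces such a chain.

\subsection{Constructing Small Windows}
It remains to find windows of total size $\tO(kn)$. Let $C$ be a shred with about $\rho$ vertices. All of them have degree $O(k+\rho)$; call such degrees low.

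If $C$ has $O(\rho)$ neighbors of low degree, we sample low-degree vertices at rate about $1/\rho$. With constant probability, the sample meets $C$ once and misses its neighborhood. Maximal isolating cuts then give a window for every sampled vertex, and no vertex lies in three of these windows.

Otherwise, every vertex of $C$ is adjacent to most low-degree neighbors of any $x\in C$. Scanning the adjacency lists of a few of them yields $\tO(k)$ vertices that include $C$. We keep those whose neighborhood differs from that of $x$ in $O(\rho)$ places. The resulting network has size $\tO(k\rho)$, which we can afford for $\tO(n/\rho)$ random choices of $x$.

\section{Preliminaries}\label{sec:prelim}
We identify $V$ with $\{0,\dots,n-1\}$ and keep adjacency lists sorted. Logarithms have base two, and $\tO$ hides factors polylogarithmic in $n$. For $X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and put
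\[
N[X]=X\cup N(X),\qquad X^*=V\sm N[X],\qquad \vol(X)=\sum_{v\in X}\deg(v).
\]
If $X$ and $X^*$ are nonempty, then $|N(X)|\ge k$. If moreover $|N(X)|=k$, we call $X$ a \emph{fragment}. The function $|N(X)|=|N[X]|-|X|$ is submodular, since $|N[X]|$ is a coverage function.

\begin{fact}\label{fact:frag}
(a) Every component $C$ of $G\sm S$, for a minimum vertex cut $S$, is a fragment with $N(C)=S$.
(b) If $X$ is a fragment, then so is $X^*$, with $N(X^*)=N(X)$ and $X^{**}=X$.
(c) If $X,Y$ are fragments with $X\cap Y\ne\varnothing$ and $X^*\cap Y^*\neq\varnothing$, then $X\cup Y$ is a fragment.
\end{fact}

\begin{proof}
For (a), we have $N(C)\subseteq S$ and $|N(C)|\ge k$. For (b), apply (a) to the components of $G\sm N(X)$ that make up $X^*$. For (c), both $(X\cap Y)^*$ and $(X\cup Y)^*$ contain $X^*\cap Y^*$. So $|N(X\cap Y)|$ and $|N(X\cup Y)|$ are each at least $k$, while their sum is at most $2k$.
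\end{proof}

\begin{theorem}[Sparse certificates \cite{NI92}]\label{thm:NI}
In $O(m)$ time one can partition $E$ into a sequence of forests with the following property. If $H_j$ is the spanning subgraph formed by the first $j$ forests and $|W|<j$, then the components of $H_j\sm W$ and of $G\sm W$ have the same vertex sets.
\end{theorem}

Until Section~\ref{sec:shatter}, we assume that $k$ is known and that $G$ has been replaced by $H_{k+1}$. This preserves the minimum vertex cuts and their components, and gives $m=\Theta(kn)$. Several networks can be solved at once by identifying their sources and identifying their sinks. Thus a batch of networks, each of size $O(m)$ and of total size $O(qm)$ with $q\ge 1$, costs $O(q)$ flow calls.

The next two lemmas are standard, and we prove them in Appendix~\ref{app}. A chain of sets is represented by its first member and its successive differences.

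\begin{lemma}\label{lem:chain}
Let $F\subseteq V$. For each $u\in F$, let a set $\Gamma(u)\subseteq V$ and an integer $1\le p(u)\le n$ be given. For $X\subseteq F$, define
\[
\varphi(X)=\Bigl|\bigcup_{u\in X}\Gamma(u)\Bigr|-\sum_{u\in X}p(u).
\]
The minimizers of $\varphi$ are closed under union and intersection. A maximal chain of minimizers, from the smallest to the largest, can be found with one maximum flow in a network of size $O(|F|+\sum_u|\Gamma(u)|)$ and additional time linear in that size.
\end{lemma}

We mostly use the following special case. Let $A\subseteq F$, and take $\Gamma(u)=N[u]\sm N[A]$ and $p(u)=1$. Every minimizer contains $A$, because $\Gamma(u)=\varnothing$ for $u\in A$. For $X\supseteq A$ we have $\varphi(X)=|N(X)|-|N[A]|$. So the lemma returns a maximal chain of optimal solutions to
\begin{equation}\label{eq:min}
\min\{\,|N(X)| : A\subseteq X\subseteq F\,\}.
\end{equation}
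This network is a bipartite matching instance, and it can be built in $O(\vol(F))$ time.

\begin{lemma}\label{lem:diff}
After $O(m\log n)$ deterministic preprocessing, the following query takes $O(d\log n)$ time. Given vertices $u,x$ and an integer $d\ge1$, list the symmetric difference $N[u]\triangle N[x]$ or declare that it has more than $d$ elements.
\end{lemma}

\section{Reporting the Shreds Captured by a Window}\label{sec:scan}
Recall that a \emph{shred} is a component of $G\sm S$ for some $k$-shredder $S$. To \emph{report} a connected fragment $X$ means to write a record consisting of the sorted list $N(X)$, the least vertex of $X$, and $|X|$. The record has $k+2$ entries and determines $X$.

\begin{definition}[Window, Capture]
A \emph{window} is a pair $(x,F)$ with $x\in F\subseteq V$ and $|V\sm F|>k$. It \emph{captures} a shred $C$ if $x\in C\subseteq F$. Its \emph{size} is $\sigma=|F|+\sum_{u\in F}|N[u]\sm N[x]|$.
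\end{definition}

Note that $\sigma=O(\vol(F))$. Also, $(x,F)$ is a window whenever $x\in F$ and $F^*\neq\varnothing$, since then $|N(F)|\ge k$. This section proves the following.

\begin{lemma}\label{lem:scan}
There is a deterministic procedure $\Scan(x,F,\rho)$ that takes a window of size $\sigma$, the lists $N[u]\sm N[x]$ for $u\in F$, and an integer $\rho\ge1$. It reports only connected fragments, and it reports every captured shred with at most $\rho$ vertices. It solves one network of size $O(\sigma)$ and takes $O(\sigma+\nu\log n)$ additional time, where $\nu$ is the largest volume of a set of at most $\rho$ vertices of $F$.
\end{lemma}

We write $\Scan(x,F)$ for $\Scan(x,F,n)$. Apart from the flow, this takes $O(\vol(F)\log n)$ time, including the time to compute the lists.

\subsection{Structure of Shreds}

\begin{lemma}\label{lem:extend}
Let $S$ be a minimum vertex cut, let $Q$ be a component of $G\sm S$, and let $Y\supseteq Q$ be a fragment. Then $Y$ is a union of components of $G\sm S$, or $Y$ contains all components of $G\sm S$ but one.
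\end{lemma}

\begin{proof}
We have $S=N(Q)\subseteq N[Y]$, so $Y^*$ avoids $S$. If $Y$ avoids $S$ too, then $S\subseteq N(Y)$. Hence $N(Y)=S$, and $Y$ is a union of components.

Suppose instead that there is a vertex $s\in Y\cap S$. Choose a component $D$ that meets $Y^*$. Then $D\ne Q$, so $Q\subseteq Y^{**}\cap D^*$. By Fact~\ref{fact:frag}, $Y^*\cup D$ is a fragment. It contains $D$ and avoids $S$, so it is a union of components by the preceding paragraph. A component other than $D$ in this union would lie inside $Y^*$ and contain a neighbor of $s\in Y$, which is impossible. Thus $Y^*\subseteq D$, and $V\sm Y=N[Y^*]\subseteq D\cup S$.
\end{proof}

\begin{lemma}\label{lem:nested}
Let $C$ be a shred and let $X$ be a fragment with $X\cap C\ne\varnothing$ and $X^*\cap C^*\ne\varnothing$. Then $X\subseteq C$ or $C\subseteq X$.
\end{lemma}

\begin{proof}
Let $S=N(C)$ and assume $X\not\subseteq C$. By Fact~\ref{fact:frag}, $X\cup C$ is a fragment, and it strictly contains $C$. Since $b(S)\ge3$, both alternatives of Lemma~\ref{lem:extend} show that $X\cup C$ contains a component $Q\ne C$ of $G\sm S$. Therefore $Q\subseteq X$.

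Now apply Lemma~\ref{lem:extend} to $Q$ and $X$. If $X$ is a union of components, then it contains $C$, because it meets $C$. Otherwise $X$ contains all components but one. A vertex of $X^*\cap C^*$ lies in a component that differs from $C$ and is not contained in $X$. That component is the exception, so again $C\subseteq X$.
\end{proof}

In particular, for fixed $x$ and $y$, the shreds with $x\in C$ and $y\in C^*$ form a chain. So there are at most $n^3$ shreds, which is enough for our union bounds.

\subsection{Algorithm and Analysis}

\begin{proof}[Proof of Lemma~\ref{lem:scan}]
Use Lemma~\ref{lem:chain} to compute a maximal chain of optimal solutions to \eqref{eq:min} with $A=\{x\}$. Report each member $X$ for which $|X|\le\rho$, $|N(X)|=k$, and $G[X]$ is connected.

Let $X\subseteq F$ be nonempty. If $X^*=\varnothing$, then $|N(X)|\ge|V\sm F|>k$. So $|N(X)|\ge k$ always holds, with equality only if $X$ is a fragment. In particular, every reported set is a connected fragment.

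Let $C$ be a captured shred. Then the optimum of \eqref{eq:min} is $k$, and $C$ attains it. If $X$ is any optimal solution, then so is $X\cup C$. Hence $X\cup C$ is a fragment, and $X^*\cap C^*=(X\cup C)^*$ is nonempty. As $x\in X\cap C$, Lemma~\ref{lem:nested} shows that $X$ and $C$ are comparable. Thus $C$ belongs to every maximal chain, and it is reported if $|C|\le\rho$.

For the running time, walk up the chain as long as its members have at most $\rho$ vertices. Maintain $N(X)$ in a search tree and the components of $G[X]$ in a union-find structure. If $P$ is the last member visited, this takes $O(\vol(P)\log n)$ time. At most $|P|$ records are written, and their total length is $O(k|P|)=O(\vol(P))$.
\end{proof}

\section{Capturing Shreds}\label{sec:capture}
A shred $C$ is \emph{minor} if $|C|\le|C^*|$. Every shredder has at most one shred that is not minor. The \emph{scale} of a minor shred is the power of two $\rho\le n$ with $\rho/2<|C|\le\rho$. Let
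\[
V_\rho=\{v\in V:\deg(v)<2(k+\rho)\}.
\]
Since $|N[C]|\le k+\rho$, a shred of scale $\rho$ is contained in $V_\rho$.

\begin{definition}[Crowded, Uncrowded]
A minor shred $C$ of scale $\rho$ is \emph{crowded} if $|N(C)\cap V_\rho|>3\rho$, and \emph{uncrowded} otherwise.
\end{definition}

\subsection{Uncrowded Shreds}

\begin{lemma}\label{lem:uncrowded}
For each $\rho$, there is a randomized algorithm that reports only connected fragments, and reports any fixed uncrowded shred of scale $\rho$ with probability at least $1-n^{-103}$. It makes $O(\log^2n)$ flow calls and takes $O(m\log^2n)$ additional time.
\end{lemma}

The main tool is a variant of the isolating cuts lemma \cite{LP20,AKT21}. The recursion, and the idea of bounding its cost by excluding triple intersections, come from the treatment of edge and hyperedge cuts in \cite{HHS24}.

\begin{lemma}\label{lem:iso}
Given an independent set $T$ with $|T|\ge2$, one can compute windows $(x,F_x)$ for $x\in T$ such that:
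\begin{enumerate}
\item every shred $C$ with $x\in C$ and $N[C]\cap T=\{x\}$ is captured by $(x,F_x)$;
\item every vertex lies in at most two of the sets $F_x$.
\end{enumerate}
This takes $O(\log n)$ flow calls and $O(m\log n)$ additional time.
\end{lemma}

\begin{proof}
Halve $T$ repeatedly to obtain a binary tree of subsets, of depth $O(\log n)$, whose leaves are singletons. We define a set $F_A$ for each node $A$, starting with $F_T=V$. If $A$ is a child of $P$, let $M_A$ be the largest set $X$ that minimizes $|N(X)|$ subject to
\[
A\subseteq X\subseteq F_P\sm N[P\sm A].
\]
The set $A$ is feasible because $T$ is independent. Let $F_A$ be the union of the components of $G[M_A]$ that meet $A$. Since $N(F_A)\subseteq N(M_A)$, the set $F_A$ is also a minimizer. By induction, every node $A$ satisfies the following.
\begin{enumerate}
\item[(i)] $A\subseteq F_A$ and $N[F_A]\cap T=A$.
\item[(ii)] Every component of $G[F_A]$ meets $A$.
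\item[(iii)] $|N(X)|\ge|N(F_A)|$ whenever $A\subseteq X\subseteq F_A$.
\end{enumerate}
Put $F_x=F_{\{x\}}$. By (i), $F_x^*$ contains $T\sm\{x\}\ne\varnothing$, so $(x,F_x)$ is a window.

\emph{Capture.} Let $C$ be as in the first item. Suppose that $x\in A$, that $P$ is the parent of $A$, and that $C\subseteq F_P$. Since $C$ avoids $N[P\sm A]$, the set $M_A\cup C$ is feasible. The set $M_A\cap C$ contains $x$ and $(M_A\cap C)^*\supseteq C^*\ne\varnothing$, so $|N(M_A\cap C)|\ge k=|N(C)|$. Submodularity gives $|N(M_A\cup C)|\le|N(M_A)|$, and hence $C\subseteq M_A$. As $C$ is connected and contains $x$, we get $C\subseteq F_A$. By induction, $C\subseteq F_x$.

\emph{Overlap.} Let $A_1,A_2,A_3$ be pairwise disjoint nodes and write $X_i=F_{A_i}$. We claim that $I=X_1\cap X_2\cap X_3$ is empty. Let $Y_i=X_i\sm\bigcup_{j\ne i}N[X_j]$. For a vertex $v$, define
\[
a(v)=|\{i:v\in N(X_i)\}|,\qquad a'(v)=|\{i:v\in N(Y_i)\}|.
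\]
By (i) we have $A_i\subseteq Y_i$, so (iii) gives $\sum_va'(v)\ge\sum_va(v)$. If $v\in N(Y_i)$, then $v\in N[X_i]$ and $v\notin X_j$ for $j\ne i$. There are three cases.
\begin{itemize}
\item If $v$ lies in no $X_i$, then $v\in N(Y_i)$ implies $v\in N(X_i)$.
\item If $v$ lies in exactly one set $X_i$, then $a'(v)\le1$. If $a'(v)=1$, then $v\in X_i\sm Y_i$, so $v\in N(X_j)$ for some $j\neq i$.
\item If $v$ lies in at least two of the sets, then $a'(v)=0$.
\end{itemize}
In each case $a'(v)\le a(v)$, so equality holds for every $v$.

Suppose that $I\ne\varnothing$. By (i), $I$ avoids $A_1$. So by (ii), some $v\in X_1\sm I$ has a neighbor in $I$, and then $v\in N[X_j]$ for all $j$. If $v$ lies in exactly one of the sets, then $a(v)=2$ and $a'(v)\le1$. If it lies in exactly two, then $a(v)=1$ and $a'(v)=0$. Both contradict $a(v)=a'(v)$. This proves the claim, and the second item follows.

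\emph{Cost.} The nodes of one depth are pairwise disjoint, so by the claim their sets $F_P$ have total volume at most $4m$. The two instances of \eqref{eq:min} for the children of $P$ can be built in $O(\vol(F_P))$ time. Each depth therefore costs $O(1)$ flow calls and $O(m)$ time.
\end{proof}

\begin{algorithm}[!ht]
\caption{One trial for uncrowded shreds of scale $\rho$}\label{alg:uncrowded}
\begin{algorithmic}[1]
\State put each vertex of $V_\rho$ into $T_0$ independently with probability $1/(8\rho)$
\State choose $y\in V$ uniformly at random
\State $T\gets$ a maximal independent subset of $T_0\cup\{y\}$; stop if $|T|<2$
\State compute the windows of Lemma~\ref{lem:iso} and run $\Scan(x,F_x)$ for all $x\in T$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:uncrowded}]
We repeat Algorithm~\ref{alg:uncrowded} independently $O(\log n)$ times. Since $\sum_x\vol(F_x)\le4m$, a trial costs $O(\log n)$ flow calls and $O(m\log n)$ time. It suffices to show that a trial reports a fixed uncrowded shred $C$ of scale $\rho$ with constant probability.

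We have $|N[C]\cap V_\rho|\le4\rho$. So $T_0\cap N[C]$ consists of a single vertex $x$, with $x\in C$, with probability at least
\[
\frac{|C|}{8\rho}\Bigl(1-\frac{4\rho}{8\rho}\Bigr)\ge\frac1{32}.
\]
Independently, $y\in C^*$ with probability at least $1/16$. Indeed, if $n>2(k+\rho)$, then $|C^*|>n/2$. Otherwise $V_\rho=V$, so $k\le3\rho$ and $n\le8\rho$, while $|C^*|\ge|C|>\rho/2$.

Suppose both events occur. Then $x$ has no neighbor in $T_0\cup\{y\}$, so $x\in T$. By maximality, $T$ also contains $y$ or a neighbor of $y$, and this vertex is not $x$. Hence $|T|\ge2$ and $N[C]\cap T=\{x\}$. By Lemmas~\ref{lem:iso} and~\ref{lem:scan}, $C$ is reported.
\end{proof}

\subsection{Crowded Shreds}

\begin{lemma}\label{lem:crowded}
For each $\rho$, there is a randomized algorithm that reports only connected fragments, and reports any fixed crowded shred of scale $\rho$ with probability at least $1-n^{-103}$. It makes $O(\log^2n)$ flow calls and takes $O(m\log^3n)$ additional time.
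\end{lemma}

\paragraph{Algorithm Outline.}
We may assume $k>3\rho$, since otherwise no shred of scale $\rho$ is crowded. Vertices of $V_\rho$ then have degree less than $3k$. As observed in \cite{LNPSY21}, each vertex of a small fragment is adjacent to almost all of its closed neighborhood. Precisely, if $u\in C$, then $N[u]\subseteq N[C]$ and $|N[u]|\ge k+1$, so
\begin{equation}\label{eq:close}
|N[C]\sm N[u]|\le|C|-1.
\end{equation}
Algorithm~\ref{alg:crowded} uses this to find a vertex of $C^*$, to cover $C$ by a few adjacency lists, and to bound the size of the window. The pair $(x,F)$ that it builds is always a window, because $x\in F$ and $y\in F^*$.

\begin{algorithm}[!ht]
\caption{One trial for crowded shreds of scale $\rho$}\label{alg:crowded}
\begin{algorithmic}[1]
\State choose $x\in V$ uniformly at random
\State stop if $x\notin V_\rho$, or $N[x]=V$, or $N(x)\cap V_\rho=\varnothing$
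\State choose $y\in V\sm N[x]$ uniformly at random
\State choose $s_1,\dots,s_t\in N(x)\cap V_\rho$ uniformly and independently, where $t=\log(2\rho)$
\State $U\gets\{x\}\cup N(s_1)\cup\dots\cup N(s_t)$
\State $F\gets\{u\in U\sm N[y]: |N[u]\triangle N[x]|\le2\rho\}$
\State run $\Scan(x,F,\rho)$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:crowded-correct}
Algorithm~\ref{alg:crowded} reports a fixed crowded shred $C$ of scale $\rho$ with probability at least $\rho/(8n)$.
\end{lemma}

\begin{proof}
We have $x\in C$ with probability more than $\rho/(2n)$. Condition on such an $x$. By \eqref{eq:close}, $x$ is adjacent to more than $2\rho$ vertices of $N(C)\cap V_\rho$. Also $x\in V_\rho$ and $C^*\ne\varnothing$, so the trial does not stop early.

By \eqref{eq:close}, the set $V\sm N[x]$ consists of $C^*$ and fewer than $|C|\le|C^*|$ other vertices. Thus $y\in C^*$ with probability at least $1/2$.

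Fix $u\in C$. A neighbor of $x$ that is not adjacent to $u$ lies in $N[C]\sm N(u)$, which has at most $\rho$ elements. So each $s_i$ is adjacent to $u$ with probability at least $1/2$. By a union bound, $C\subseteq U$ with probability at least $1-\rho2^{-t}=1/2$, independently of $y$.

Finally, \eqref{eq:close} gives $|N[u]\triangle N[x]|<2\rho$ for all $u\in C$. So if $y\in C^*$ and $C\subseteq U$, then $C\subseteq F$, and $C$ is reported by Lemma~\ref{lem:scan}.
\end{proof}

\begin{lemma}\label{lem:crowded-time}
After the preprocessing of Lemma~\ref{lem:diff}, Algorithm~\ref{alg:crowded} solves at most one network, of size $O(\min\{m,k\rho\log n\})$, and takes $O(k\rho\log^2n)$ additional time.
\end{lemma}

\begin{proof}
The vertices $x,s_1,\dots,s_t$ have degree less than $3k$. We sample $y$ by choosing its rank in $V\sm N[x]$ and scanning the sorted list $N[x]$. So the first five lines take $O(k\log n)$ time, and $|U|=O(k\log n)$.

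For each $u\in U$, we test adjacency to $y$ by binary search and query Lemma~\ref{lem:diff} with $d=2\rho$. This yields $F$ and the lists $N[u]\sm N[x]$ in $O(k\rho\log^2n)$ time. The window has size at most $(2\rho+1)|U|$, and every window has size $O(m)$. Vertices of $F$ have degree at most $\deg(x)+2\rho=O(k)$, so Lemma~\ref{lem:scan} applies with $\nu=O(k\rho)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:crowded}]
Run $O((n/\rho)\log n)$ independent trials. Lemma~\ref{lem:crowded-correct} gives the success probability. By Lemma~\ref{lem:crowded-time}, the networks have total size $O(kn\log^2n)$, and we solve them as one batch with $O(\log^2n)$ flow calls. The additional time is $O(kn\log^3n)$.
\end{proof}

\section{Listing All \texorpdfstring{$k$}{k}-Shredders}\label{sec:list}
It remains to turn records into shredders. We detect a missing component by adding up sizes, much as \cite{HLPS24} does with volumes.

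\begin{lemma}\label{lem:assemble}
Given $r$ records of connected fragments, one can output a list of $k$-shredders in $O(k(r+n))$ time with the following property. Every $k$-shredder $S$ with at most one unreported shred is listed, together with the correct value $b(S)$.
\end{lemma}

\begin{proof}
Radix sort the records and remove duplicates. For each neighborhood $S$ that occurs, let $c$ be the number of its records and let $z$ be the sum of their size entries. These records describe $c$ distinct components of $G\sm S$, and a further component exists exactly when $z<n-k$. Put $\hat b(S)=c+1$ if $z<n-k$, and $\hat b(S)=c$ otherwise. Then $\hat b(S)\le b(S)$, with equality if at most one component is unreported. We output the pairs $(S,\hat b(S))$ with $\hat b(S)\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Sparsify $G$ in $O(m)$ time. Run the algorithms of Lemmas~\ref{lem:uncrowded} and~\ref{lem:crowded} for every power of two $\rho\le n$. This takes $O(\log^3n)$ flow calls and $O(kn\log^4n)$ additional time. There are at most $n^3$ shreds, so all minor shreds are reported with probability at least $1-n^{-100}$. Every shredder has at most one other shred, and Lemma~\ref{lem:assemble} finishes the proof. Its cost is dominated by the time already spent.
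\end{proof}

\section{Listing All \texorpdfstring{$k$}{k}-Shredders Deterministically}\label{sec:det}
Following \cite{Eve75,CT99}, fix a set $Y$ of $k+1$ vertices. Shredders that separate two vertices of $Y$ can be found by trying all pairs. The other case is where \cite{CT99} spends up to $n$ flows, and we handle it as follows.

\begin{lemma}\label{lem:avoid}
There is a deterministic algorithm that reports only connected fragments, and reports every shred disjoint from $Y$. It makes $O(k\log^3n)$ flow calls and takes $\tO(km)$ additional time.
\end{lemma}

\paragraph{Algorithm Outline.}
We shrink a set of terminals that meets every shred not yet reported. Terminal reduction is used for connectivity problems in \cite{LP20,NSY23,JNSY25}, where it relies on expander decompositions. Here an approximate form of Gallai's duality for paths between terminals \cite{Gal61} is enough. Discarded terminals are processed in batches of sources with bounded supply, an idea also used in \cite{CMT25,Qua25}.

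\begin{lemma}\label{lem:linked}
Let $D\subseteq F\subseteq V\sm Y$, and suppose that $|X\cap D|\le|N(X)|$ for every $X\subseteq F$. Then all shreds $C\subseteq F$ that meet $D$ can be reported with $O(k\log n)$ flow calls and $\tO(km)$ additional time.
\end{lemma}

\begin{proof}
We maintain disjoint subsets of $F$, called regions, such that every shred contained in $F$ lies in one region. Initially $F$ is the only region. In one phase, we split every region $R$ with $d=|R\cap D|\ge2k$ as follows.

Choose $B\subseteq R\cap D$ with $|B|=\lfloor d/(2k)\rfloor\ge d/(4k)$. Let $Z$ be the largest minimizer of the submodular function
\[
g(X)=|N(X)|-k|X\cap B|,\qquad X\subseteq R.
\]
Lemma~\ref{lem:chain} computes $Z$, with $\Gamma(u)=N[u]$, $p(u)=k+1$ on $B$, and $p(u)=1$ elsewhere. Replace $R$ by the two regions $Z$ and $R\sm(Z\cup B)$.

To check the invariant, let $C\subseteq R$ be a shred that meets $Z\cup B$. If $C$ meets $Z$, then $|N(C\cap Z)|\ge k$, so $g(C\cap Z)\ge k-k|C\cap B|=g(C)$. Otherwise $C$ meets $B$, so $g(C\cap Z)=0\ge g(C)$. In both cases submodularity gives $g(C\cup Z)\le g(Z)$, and hence $C\subseteq Z$.

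Since $g(Z)\le g(\varnothing)=0$, we have $|Z\cap D|\le|N(Z)|\le k|B|\le d/2$. So both new regions contain at most $(1-\frac1{4k})d$ vertices of $D$. After $O(k\log n)$ phases, every region contains fewer than $2k$ of them. The regions are disjoint, so each phase costs $O(1)$ flow calls and $O(m)$ time.

Finally, run $\Scan(x,R)$ for every region $R$ and every $x\in R\cap D$. These pairs are windows because $R$ avoids $Y$. They capture all the required shreds, and their total volume is $O(km)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:avoid}]
We maintain $T\subseteq V\sm Y$ such that every unreported shred disjoint from $Y$ meets $T$. Initially $T=V\sm Y$, and we stop when $T$ is empty. A round replaces $T$ by a smaller set $T'$, and reports all shreds that meet $T$ and avoid $Y\cup T'$.

Let $\ell=\lceil\log n\rceil$. For each $i\le\ell$, split $T$ into $A_i$ and $B_i$ according to the $i$-th bit. By Menger's theorem, one flow call finds a largest family of vertex-disjoint paths from $A_i$ to $B_i$ in $G$, and a set $W_i$ of equally many vertices meeting every path from $A_i$ to $B_i$. The set $W_i$ may contain vertices of $T$.

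Suppose that for some $i$ there are more than $|T|/(2\ell)$ paths. Let $D$ be the set of their first vertices, and put $T'=T\sm D$ and $F=V\sm(Y\cup T')$. Let $X\subseteq F$. A path starting in $X\cap D$ ends in $B_i\subseteq T'$, so it leaves $X$ and contains a vertex of $N(X)$. The paths are disjoint, so $|X\cap D|\le|N(X)|$. Lemma~\ref{lem:linked} now reports the required shreds.

Otherwise $W=\bigcup_iW_i$ has at most $|T|/2$ vertices, and we put $T'=W\sm Y$. Any two vertices of $T$ differ in some bit, so each component $K$ of $G\sm(W\cup Y)$ contains at most one of them. If $K$ contains $x\in T$, run $\Scan(x,K)$. These windows are disjoint. They capture the required shreds, because shreds are connected.

In both cases $|T'|\le(1-\frac1{2\ell})|T|$. So there are $O(\log^2n)$ rounds, each with $O(k\log n)$ flow calls and $\tO(km)$ additional time. All reports are made by $\Scan$, so they are connected fragments.
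\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Sparsify $G$ and apply Lemma~\ref{lem:avoid}. Then run $\Scan(x,V\sm N[y])$ for each of the $O(k^2)$ ordered pairs of distinct nonadjacent vertices $x,y\in Y$.

Consider a shredder. Its shreds that avoid $Y$ are reported by Lemma~\ref{lem:avoid}. If at least two of its shreds meet $Y$, then each of these is captured by taking $x$ in it and $y$ in another one. So at most one shred is unreported, and Lemma~\ref{lem:assemble} applies. In total we use $O(k^2+k\log^3n)$ flow calls and $\tO(k^3n)$ time after sparsification.
\end{proof}

\section{Most Shattering Minimum Vertex Cut}\label{sec:shatter}
Theorems~\ref{thm:rand} and~\ref{thm:det} already count components. We still need the value $k$, and one minimum vertex cut in case there is no shredder. We use the following results, stated for inputs with $M$ edges.
\begin{itemize}
\item A minimum vertex cut can be found with high probability using maximum flows on unit-capacity networks of total size $\tO(M)$ and $\tO(M)$ additional time \cite{LNPSY21}; see also \cite{BJMY25}.
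\item A minimum vertex cut can be found deterministically in $\kappa M^{1+o(1)}$ time, where $\kappa$ is its size \cite[Theorem 1.2]{JNSY25}.
\item A maximum flow in a directed network with polynomially bounded integer capacities can be found deterministically in $M^{1+o(1)}$ time \cite{BCK23}.
\end{itemize}
In the second item of Theorem~\ref{thm:time}, near-linear means $\tO(M)$ time for the last task. The flow algorithm may be randomized, since we can check its answer in linear time and repeat it on failure.

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Compute the forests of Theorem~\ref{thm:NI} once. For $j=2,4,8,\dots$, find a minimum vertex cut of $H_j$, and stop when the cut $S_0$ found has fewer than $j$ vertices. By Theorem~\ref{thm:NI}, this happens at the first $j>k$, and $S_0$ is then a minimum vertex cut of $G$. The graphs examined have connectivity at most $k$ and $O(kn)$ edges in total, so this step fits within each claimed bound.

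Now list the $k$-shredders, using Theorem~\ref{thm:rand} for the first two items and Theorem~\ref{thm:det} for the third. A flow call takes $kn^{1+o(1)}$ time, or $\tO(kn)$ time in the second item. If the list is nonempty, return a member maximizing $b(S)$. Otherwise every minimum vertex cut leaves exactly two components, and we return $S_0$.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:open}
With randomization, listing all $k$-shredders and finding a most shattering minimum vertex cut cost no more than maximum flow, up to polylogarithmic factors, for every $k$. Our deterministic algorithm does not reach this bound. Its $k^2$ term comes entirely from trying all pairs in $Y$. Reducing that step to $\tO(k)$ flow calls would match the bound of \cite{JNSY25} for finding a single minimum vertex cut.

We also leave open the case of vertex-weighted graphs. The proof of Lemma~\ref{lem:nested} works for any positive weights, but our construction of small windows for crowded shreds depends on unit weights.

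\appendix
\section{Omitted Proofs from Section~\ref{sec:prelim}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
The function $\varphi$ is submodular, so its minimizers are closed under union and intersection. Build a network with a source $s$, a sink $t$, a node for each $u\in F$, and a separate node $v'$ for each $v\in\bigcup_u\Gamma(u)$. Add arcs $(s,u)$ of capacity $p(u)$, arcs $(u,v')$ of capacity $n+1$ for $v\in\Gamma(u)$, and arcs $(v',t)$ of capacity $1$.

The arcs entering $t$ have total capacity at most $n$, so no minimum cut contains an arc $(u,v')$. Hence, if the source side of a minimum cut meets $F$ in $X$, it contains the copies of $\bigcup_{u\in X}\Gamma(u)$. By minimality it contains no other copies. For any $X\subseteq F$, the cut of this form has capacity $\sum_{u\in F}p(u)+\varphi(X)$. This gives an inclusion-preserving bijection between minimum cuts and minimizers of $\varphi$.

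Compute a maximum flow. By \cite{PQ80}, the source sides of the minimum cuts are exactly the sets that contain $s$, omit $t$, and have no outgoing residual arc. Start with the nodes reachable from $s$ in the residual graph. Then add, one at a time in reverse topological order, the remaining strongly connected components that cannot reach $t$. Every set obtained is a source side, the first is the smallest, and the last is the largest. No source side splits a strongly connected component, so the chain is maximal.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:diff}]
Store each $N[u]$ in a binary trie of depth $\lceil\log n\rceil$. Together the tries have $O(m)$ nodes at each depth. As in \cite{KMR72}, we name the nodes so that two nodes of the same depth have the same name exactly when their subtries are equal. Missing nodes have name $0$ and leaves have name $1$. Going upward, we radix sort the nodes of each depth by the pair of names of their children, and number the distinct pairs from $1$. This takes $O(m\log n)$ time.

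To answer a query, traverse the tries of $N[u]$ and $N[x]$ together in depth-first order, entering a position only if the two names there differ. Every position entered lies on the path to an element of the symmetric difference. So each further element is found in $O(\log n)$ time, and we stop after $d+1$ of them.
\end{proof}

\end{document}
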